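# Lifshitz tails of plasmon resonances in random impedance networks: exact exponent and dilute-limit amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plasmon resonances of a disordered metal-dielectric composite can be modelled by the eigenvalues $\lambda$ of a random impedance network. The Jacobi ensemble approximates the bulk of this spectrum but leaves gaps at its ends. Here the ends are treated rigorously for hypercubic lattices of any dimension $d\ge2$. There is no gap at any metal filling $0<p<1$. Both below and above the percolation threshold, the logarithm of the number of resonances per site in $(0,\lambda]$ is of order $-\lambda^{-1/2}$, as conjectured in the 1990s. For $p\to0$ the amplitude of this tail is $\pi|\ln p|/(2\sqrt{d-1})+o(1)$. It is attained by double spirals, and it disproves the amplitude predicted from hairpin clusters. At the threshold the tail lies between two powers of $\lambda$, provided the critical one-arm probability decays as a power, which is a theorem for $d=2$.

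*Introduction.* Metal grains dispersed in a dielectric support surface plasmons over a broad band of frequencies. These modes govern the absorption of the composite and produce the large local fields behind enhanced Raman scattering and optical nonlinearities [1]. Their standard lattice description is a network of two kinds of impedances placed at random [2].

Olekhno and Beltukov [3] obtained a closed formula for the density of states (DOS) of this network by replacing its incidence matrices with Gaussian ones. The formula follows the bulk of the simulated spectrum well. As they point out, it misses the tails due to rare clusters. It also places the percolation threshold at $2/z$, where $z$ is the coordination number. For the tails, only heuristic and numerical results appear to be available [2,4,5].

The present paper replaces the approximate spectral edges by results proved for the lattice model itself. We establish the exponent of the tails on both sides of the threshold, find their amplitude in the dilute limit, and relate their breakdown to the true threshold $p_c$.

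*Random impedance network model.* Each bond of $\mathbb Z^d$, with $d\ge2$ and $z=2d$, is independently metallic with probability $p\in(0,1)$ and dielectric otherwise. A *cluster* is a connected component of the metallic subgraph, possibly a single site. The cluster of the origin is $\mathcal C_0$. For a potential $\varphi$ vanishing outside a cube $\Lambda$, put

$$Q_M(\varphi)=\sum_{\text{metallic }xy}(\varphi_x-\varphi_y)^2,\qquad Q(\varphi)=\sum_{\text{all }xy}(\varphi_x-\varphi_y)^2 .$$

Let $M$ and $L$ be the matrices of these forms. Kirchhoff's rules give the resonances as solutions of

$$M\varphi=\lambda L\varphi,\qquad \lambda=\frac{\varepsilon_d}{\varepsilon_d-\varepsilon_m(\omega)}\in[0,1], \tag{1}$$

where $\varepsilon_m$ and $\varepsilon_d$ are the permittivities [3,4]. For a Drude metal in vacuum, $\lambda=\omega^2/\omega_p^2$.

The Jacobi approximation [3] to the DOS of Eq. (1) is

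$$\rho(\lambda)=z\frac{\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}}{4\pi\lambda(1-\lambda)},\qquad \lambda_\pm=p+\frac{2-4p}{z}\pm\frac2z\sqrt{2p(1-p)(z-2)}. \tag{2}$$

The true spectrum has long been expected to fill $[0,1]$, with Lifshitz tails at the ends [4,5]. A tail $\exp(-C\lambda^{-d/2})$ was proposed in Ref. [2]. Hesselbo argued instead that hairpin clusters dominate. Following him, Jonckheere and Luck [4, Eqs. (2.63) and (2.64)] predicted for the square lattice

$$\rho\sim e^{-C(p)/\sqrt\lambda},\qquad C(p)\approx\frac{\pi}{\sqrt2}\Big(|\ln p|-\frac{S_0}2\Big)\quad(p\ll1), \tag{3}$$

where $S_0$ is the entropy per cell of a bent hairpin.

The closest rigorous work concerns the ordinary eigenvalues of $M$. They have a Lifshitz tail with exponent $1/2$ for $p<p_c$ [6], but an integrated density of order $\lambda^{d/2}$ for $p>p_c$ [7]. Power-law bounds are known at the planar threshold [8]. Since $L\le4d$, these results give upper bounds for Eq. (1), but only a power law above the threshold.

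*Density of states.* Let $n_\Lambda(\lambda)$ count the eigenvalues of Eq. (1) not exceeding $\lambda$. By the min-max principle, it is the largest dimension of a space on which $Q_M\le\lambda Q$. In particular,

$$n_\Lambda(\lambda)\le R\quad\text{if }Q_M>\lambda Q\text{ for all }\varphi\ne0\text{ obeying }R\text{ given linear constraints.} \tag{4}$$

Fill $\Lambda$ with cubes of side $\ell$ separated by layers one site thick. Setting $\varphi=0$ on the layers splits the problem into independent copies and lowers $n_\Lambda$ by at most the number of sites removed. By the law of large numbers, with $\ell$ arbitrary, the integrated DOS $I_p(\lambda)=\lim n_\Lambda(\lambda)/|\Lambda|$ exists almost surely, and

$$0\le I_p(\lambda)-\frac{\mathbb E\,n_\ell(\lambda)}{(\ell+1)^d}\le\frac d\ell , \tag{5}$$

where $n_\ell$ is the count for one small cube. Other boundary conditions change $n_\Lambda$ only by a surface term.

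The zero modes are the potentials constant on clusters. The number of clusters inside $\Lambda$ and the number meeting $\Lambda$ are both $\kappa|\Lambda|+o(|\Lambda|)$, where $\kappa=\mathbb E|\mathcal C_0|^{-1}$ [9, Ch. 4]. Hence the number of resonances per site in $(0,\lambda]$ is

$$T_p(\lambda)=I_p(\lambda)-\kappa .$$

Exchanging the two components shows that the number in $[1-\lambda,1)$ is $T_{1-p}(\lambda)$, so it suffices to study one edge. Let $C_+(p)$ and $C_-(p)$ be the upper and lower limits of $-\sqrt\lambda\,\ln T_p(\lambda)$ as $\lambda\to0$, and put

$$A=\frac{\pi}{2\sqrt{d-1}},\qquad n_*=\frac{A}{\sqrt\lambda}.$$

We prove the following four statements.

**(i)** For every $p$, the function $I_p$ is continuous and strictly increasing on $(0,1)$.

**(ii)** For every $p\ne p_c$,

$$0<C_-(p)\le C_+(p)\le A\ln\frac1{p(1-p)^{d-1}} . \tag{6}$$

**(iii)** As $p\to0$,

$$C_\pm(p)=\frac{\pi}{2\sqrt{d-1}}\,|\ln p|+o(1). \tag{7}$$

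**(iv)** Let $\theta(r)$ be the probability, at $p_c$, that $\mathcal C_0$ reaches lattice distance $r$. Suppose that

$$\theta(r)=O(r^{-\alpha})\quad\text{for some }\alpha>0. \tag{8}$$

Then there are $a_1,a_2>0$ such that $\lambda^{a_1}\le T_{p_c}(\lambda)\le\lambda^{a_2}$ for all small $\lambda$.

Condition (8) is classical for $d=2$ [9, Sec. 11.7]. For $d\ge3$ it has been announced in the preprint [10]. Statements (i)–(iii) do not use it.

We begin with (i). Continuity follows by the argument of Delyon and Souillard [11]. For $0<\lambda<1$, all nearest-neighbour entries of $H=M-\lambda L$ are nonzero. An eigenvector in a cube of side $\ell$ is therefore determined, layer by layer, by its values on one face. Multiplicities are at most $\ell^{d-1}$, so by Eq. (5) any jump of $I_p$ is at most $(d+1)/\ell$ for every $\ell$.

To exclude a gap at $\lambda$, consider a cube of side $\ell$ in which exactly the bonds along the first axis are metallic. Inside it, $H$ annihilates the plane wave with $\sin^2(k_1/2)=\lambda$, $\sin^2(k_2/2)=1-\lambda$ and all other $k_i=0$. Let $\chi$ be this wave restricted to the concentric cube of side $\ell-6$, and let $\varphi=\nabla_1\chi$ be its difference along the first axis. Then

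$$H\varphi=\nabla_1H\chi,\qquad \|H\chi\|^2=O(\ell^{d-1}),\qquad Q(\varphi)\ge c\,\ell^d .$$

Here and below $c$ denotes a positive constant that may change between formulas. Summation by parts gives $\|L^{-1/2}H\varphi\|\le\|H\chi\|\le O(\ell^{-1/2})\|L^{1/2}\varphi\|$. The same bound holds for linear combinations over disjoint cubes of this kind. Each cube thus supplies an eigenvalue within $O(\ell^{-1/2})$ of $\lambda$. Such cubes have positive density for every $\ell$, which proves (i).

*Double spirals.* Lower bounds on $T_p$ come from the following counting rule. Write $Q_V$ for the part of $Q$ due to bonds with both ends in $V$. Suppose that $\varphi$ is supported in $V$, has no drop on any metallic bond leaving $V$, and satisfies

$$0<Q_M(\varphi)\le\lambda\,Q_V(\varphi+\psi)\quad\text{for every }\psi\text{ constant on clusters.} \tag{9}$$

If $R$ disjoint subsets of $\Lambda$ carry such functions, then $Q_M\le\lambda Q$ on the span of these functions and the zero modes. Hence $n_\Lambda(\lambda)\ge n_\Lambda(0)+R$.

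We now build a wire in which almost every site faces $2d-2$ sites of nearly opposite potential. Take an odd $m$ and set $2J+1=m^{d-1}$. In the plane, draw the rows $\{(s,j):1\le s\le\ell\}$ for $|j|\le J$. For $k=0,\dots,J-1$, make two connections:

- Join the right ends of rows $-k$ and $k+1$ by a U-shaped arc through column $\ell+k+1$.
- Join the left ends of rows $k$ and $-k-1$ by a U-shaped arc through column $-k$.

The arcs on each side are nested. The result is one self-avoiding path with $n=(2J+1)\ell+O(J^2)$ sites, which visits the rows in the order $\dots,-3,2,-1,0,1,-2,3,\dots$

To fold it into $\mathbb Z^d$, let $y(j)$ be a path that visits every point of $\{1,\dots,m\}^{d-1}$ once, filling one slice after another. Map $(s,j)$ to $(s,y(j))$, and call the image $V$. If rows $j$ and $j'$ are now adjacent, then $j-j'$ is odd, because the lattice is bipartite, and $|j-j'|<2m^{d-2}$. All but a fraction $O(1/m)$ of the rows have $2d-2$ adjacent rows.

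Suppose that this path is a cluster, all other bonds touching it being dielectric. Put $\varphi=\sin(\pi t/n)$ on it, where $t$ is the signed length from its midpoint. For $\ell$ large at fixed $m$, the values on row $j$ are

$$\varphi=(-1)^{j+1}\sin\frac{\pi j}{2J+1}+O(1/m).$$

Thus $\varphi_y=-\varphi_x+O(1/m)$ on each bond between rows, and

$$Q_M(\varphi)=\frac{\pi^2}{2n}\,[1+O(1/m)],\qquad Q_V(\varphi)\ge2(d-1)\,n\,[1-O(1/m)].$$

Adding $\psi$ does not change $Q_V$. For small $\lambda$, Eq. (9) therefore holds with some $n=n_*[1+O(1/m)]$.

Almost all dielectric bonds touching $V$ have both ends in $V$, so their number is $(d-1)n[1+O(1/m)]$. Distinct clusters are disjoint, so $T_p$ is at least the probability that a given translate of the path is a cluster:

$$T_p(\lambda)\ge\big[p(1-p)^{d-1}\big]^{n_*[1+O(1/m)]} .$$

Letting $\lambda\to0$ and then $m\to\infty$ proves the last inequality in Eq. (6).

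*Finite clusters.* Next we show that no cluster does asymptotically better than the spiral. Let $\tau$ be a lattice tree with $k\ge2$ sites and let $\varphi\neq0$ have zero sum on it. Let $q$ be the sum of $(\varphi_x-\varphi_y)^2$ over the bonds of $\tau$.

Order the values of $\varphi$ as $u_1\le\dots\le u_k$ and put $g_j=u_{j+1}-u_j$. Let $\nu_j\ge1$ be the number of tree bonds joining the first $j$ sites to the rest. Comparison with a chain gives Fiedler's bound [12],

$$q\ge\sum_j\nu_jg_j^2\ge\sum_jg_j^2\ge\mu\|\varphi\|^2,\qquad \mu=4\sin^2\frac{\pi}{2k}. \tag{10}$$

On bonds outside the tree we use $(\varphi_x-\varphi_y)^2\le2\varphi_x^2+2\varphi_y^2$. This charges to $\tau$ the amount

$$W=2\sum_{x\in\tau}(2d-\deg_\tau x)\,\varphi_x^2 .$$

Root $\tau$ at a site $o$ where $|\varphi|$ is smallest, and let $x'$ be the parent of $x$. Then

$$\sum_x(2-\deg_\tau x)\varphi_x^2=2\varphi_o^2+\sum_{x\ne o}(\varphi_x-\varphi_{x'})(\varphi_x+\varphi_{x'}),$$

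and the Cauchy–Schwarz inequality yields

$$W\le\Big[4(d-1)+\frac4k\Big]\|\varphi\|^2+4\sqrt{dq}\,\|\varphi\| . \tag{11}$$

Since $1/\mu\le k^2/\pi^2+1$, there is a constant $c_0=c_0(d)$ such that

$$q+W<\frac{(k+c_0)^2}{A^2}\,q . \tag{12}$$

Now *freeze* every cluster with more than $n_*-c_0$ sites, that is, set $\varphi=0$ on it. On each other cluster choose a spanning tree and require zero sum. By Eq. (12), $Q\le\sum(q+W)<Q_M/\lambda$ for $\varphi\ne0$. The zero-sum constraints number at most $\kappa|\Lambda|+o(|\Lambda|)$. Equation (4) then bounds $T_p$ by the density of frozen sites:

$$T_p(\lambda)\le\mathbb P\big(|\mathcal C_0|>n_*-c_0\big). \tag{13}$$

For $p<p_c$, the size $|\mathcal C_0|$ has an exponential tail [9, Sec. 6.3]. This proves (ii) below the threshold.

*Dilute limit.* Equation (13) counts all lattice animals, whose entropy would leave an error of order one in Eq. (7). We remove it by showing that nearly optimal clusters have almost no entropy.

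Fix a small $\epsilon>0$ and take $\lambda$ small depending on $\epsilon$. For a tree $\tau$ define

$$\Delta={\sum}'(\varphi_x+\varphi_y)^2+\tfrac12{\sum}''\varphi_x^2 .$$

The first sum runs over non-tree bonds with both ends in $\tau$, and the second over bonds with exactly one end $x$ in $\tau$. Call $\tau$ *resonant* if $n_*-c_0<k\le(1+\epsilon)n_*$ and some nonzero $\varphi$ of zero sum satisfies

$$q+W-\Delta\ge q/\lambda . \tag{14}$$

We claim that at most $e^{\delta n_*}$ resonant trees contain the origin, where $\delta=\delta(\epsilon)\to0$ as $\epsilon\to0$. In the proof, implied constants depend only on $d$.

Normalize $\|\varphi\|=1$. Since $W\le4d$, Eq. (14) gives $q=O(k^{-2})$. Equation (11) then gives $q/\lambda+\Delta\le4(d-1)+O(1/k)$. On the other hand, $q\ge\mu$ and $\mu/\lambda=4(d-1)+O(\epsilon)$. Therefore

$$\Delta=O(\epsilon),\qquad q=\mu[1+O(\epsilon)],\qquad \sum_j(\nu_j-1)g_j^2=O(\epsilon\mu). \tag{15}$$

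Write $u=av+\xi$, where $v_j=\sqrt{2/k}\,\cos[\pi(j-\frac12)/k]$ is the lowest nonconstant mode of the chain and $\xi\perp v$. The next eigenvalue of the chain is at least $3\mu$. Equations (10) and (15) thus imply

$$\|\xi\|^2=O(\epsilon),\qquad \sum_j(\xi_{j+1}-\xi_j)^2=O(\epsilon\mu).$$

Put $\eta=\epsilon^{1/3}$. The explicit form of $v$ and Chebyshev's inequality for $\xi$ show that, for all but $O(\eta k)$ indices $j$,

$$u_j^2\ge\eta^2/k,\qquad g_j^2\ge\eta^2\mu/k. \tag{16}$$

Let $\sigma_x=1$ where $\varphi_x\ge0$ on $\tau$, $\sigma_x=-1$ on the rest of $\tau$, and $\sigma_x=0$ off $\tau$. Call $x\in\tau$ *regular* if it has exactly two tree neighbours, both with sign $\sigma_x$, while its other $2d-2$ neighbours have sign $-\sigma_x$. All but $O(\eta k)$ sites are regular, for three reasons.

1. By Eqs. (15) and (16), $\nu_j=1$ for all but $O(\eta k)$ indices. If $\nu_{j-1}=\nu_j=1$, the $j$th site has degree two.
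2. Drops along tree bonds are at most $\sqrt q=O(1/k)$. They cannot change the sign at a site obeying Eq. (16).
3. At such a site, a non-tree bond that leaves $\tau$ or ends on the same sign adds at least $\eta^2/(2k)$ to $\Delta$. There are only $O(\eta k)$ of these bonds.

Mark the irregular sites and their lattice neighbours, $h=O(\eta k)$ sites in all. The bounded integer function

$$f(x)=\sum_{y\sim x}\sigma_y+(2d-4)\sigma_x$$

vanishes at every unmarked site of $\mathbb Z^d$. It also determines $\sigma$. Indeed, if two finitely supported solutions differed, take a site of disagreement with the largest first coordinate. The values of $f$ at the next site in that direction would then differ.

The tree is therefore determined by the marked sites, the values of $f$ on them, and the tree bonds at them. The last two items have $e^{O(h)}$ possibilities. List the marked sites in the order of a walk around $\tau$ starting at the origin. Their successive displacements have total length $O(k)$, so their positions have at most $2^{dh}\binom{O(k)}{dh}$ possibilities. Summing over $h$ and $k$ proves the claim with $\delta=O(\eta|\ln\eta|)$.

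We now repeat the derivation of Eq. (13) with fewer frozen clusters. A cluster with more than $n_*-c_0$ sites is *spared*, and given only the zero-sum constraint, if all of the following hold:

- It has at most $(1+\epsilon)n_*$ sites.
- Its spanning tree is not resonant.
- Every adjacent cluster has at most $\epsilon n_*$ sites.

Bonds inside a spared cluster are kept exactly. On a bond from its site $x$ to an outside site $y$, use $(\varphi_x-\varphi_y)^2\le\frac32\varphi_x^2+3\varphi_y^2$. A spared cluster is then charged $q+W-\Delta<q/\lambda$. Its neighbours are charged at most $\frac32(q+W)$, which is below $q/\lambda$ by Eq. (12) because they are small. Hence $T_p$ is again bounded by the density of frozen sites.

If the origin is frozen, there are two possibilities. It may lie in a metallic resonant tree. Otherwise it lies in a tree of $k_1=\lfloor(1+\epsilon)n_*-c_0\rfloor$ sites with at most one dielectric bond. At most $(2d)^{2k_1}$ trees of that size contain the origin, so

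$$T_p(\lambda)\le e^{\delta n_*}p^{\,n_*-c_0-1}+k_1(2d)^{2k_1}p^{\,k_1-2}.$$

If $(2d)^{2(1+\epsilon)}p^\epsilon\le1$, the second term is at most $p^{n_*}e^{o(n_*)}$. Thus $C_-(p)\ge A(|\ln p|-\delta)$ for all sufficiently small $p$. Equation (6) gives $C_+(p)\le A|\ln p|+O(p)$. Since $\delta$ is arbitrarily small, (iii) follows.

*Percolating networks.* For $p>p_c$, Eq. (13) gives no decay, because the infinite cluster is frozen. We instead bound the drop on each bond by drops along a nearby path, spending only one constraint per cluster. The rerouting of paths below adapts an idea of Antal and Pisztora [13].

Partition $\mathbb Z^d$ into cubic blocks $B$ of side $b$. Two blocks are neighbours if they touch, even at a corner. Let $B^+$ be the union of $B$ and its neighbours, and measure diameters in the maximum norm. Call $B$ *good* if its metallic subgraph has a component of diameter at least $b/2$, and that of $B^+$ has exactly one such component, denoted $\Gamma_B$.

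For $p>p_c$, the probability of being good tends to one as $b\to\infty$ [9, Sec. 7.4; 14]. A *patch* is either a single good block or a maximal connected set of bad blocks. Blocks at distance three or more are independent. For a large fixed $b$, counting connected sets of blocks therefore shows that the patch $S$ containing a given block obeys

$$\mathbb P(|S|>s)\le e^{-cs}\qquad(s\ge1), \tag{17}$$

where $|S|$ is its number of blocks.

We add *links* to the metallic graph in two stages. A site of a good block $B$ that is outside $\Gamma_B$ belongs to a cluster of diameter less than $b/2$. For each such cluster, choose one good block $B$ that it meets, and link one of its sites in $B$ to a site of $\Gamma_B\cap B$. Then go through the dielectric bonds in a fixed order, and make a bond a link whenever its ends are not yet connected.

The resulting graph $G$ is connected, and the links form a forest on the set of clusters. We require $\varphi$ to be equal at the two ends of every link. Links have length at most $b$, so this imposes at most $\kappa|\Lambda|+o(|\Lambda|)$ constraints.

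For neighbouring good blocks, $\Gamma_B$ and $\Gamma_{B'}$ intersect, since both contain a long component of $B$. By the first stage, every site of a good block $B$ is therefore joined in $G$ to $\Gamma_B$ within two blocks of $B$.

Assign each lattice bond to a patch $S$ containing one of its ends, choosing a bad patch when possible. We claim that its ends are joined in $G$ inside $\hat S$, the union of the blocks within distance three of $S$. For a good patch this follows from the preceding paragraph.

For a bad patch, take any path in $G$ between the two ends. Each maximal piece of it outside $S$ stays in one component $U$ of the complement of $S$ in the block lattice. The piece starts and ends in the set $\partial U$ of blocks of $U$ that neighbour $S$. All these blocks are good. If $\partial U$ is connected, the piece can be rerouted through the components $\Gamma_B$ with $B\in\partial U$, which proves the claim.

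Connectedness follows from Timár's parity argument [15]. Suppose that $\partial U$ splits into nonempty, mutually nonadjacent parts $X$ and $X'$. Every triangle of neighbouring blocks then has an even number of edges between $S$ and $X$. A cycle that passes from $S$ into $X$, through $U$ to $X'$, and back through $S$ has exactly one. This is impossible, because triangles generate all cycles of the block lattice modulo two.

Links carry no drop, and $\hat S$ has at most $(7b)^d|S|$ sites. By the Cauchy–Schwarz inequality, a bond $xy$ assigned to $S$ obeys

$$(\varphi_x-\varphi_y)^2\le(7b)^d|S|\sum_{\text{metallic }x'y'\subset\hat S}(\varphi_{x'}-\varphi_{y'})^2 .$$

At most $2d\,b^d|S|$ bonds are assigned to $S$, and each metallic bond lies in at most $7^d$ of the sets $\hat S$. Freezing $\hat S$ whenever $|S|>s$ therefore gives

$$Q\le c_1s^2Q_M,\qquad c_1=2d\,(7b)^{2d}.$$

Take $s=(2c_1\lambda)^{-1/2}$. Equations (4) and (17) give $T_p(\lambda)\le7^de^{-cs}$ for small $\lambda$. This completes the proof of (ii).

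*Percolation threshold.* Let $p=p_c$ and assume Eq. (8), with $\alpha<1$ without loss of generality. Equation (13) gives $T_{p_c}(\lambda)\le\theta(c\lambda^{-1/(2d)})$, which is the upper bound in (iv).

For the lower bound we use three standard facts.

1. At the threshold, $\theta(r)\ge c\,r^{1-d}$ [16].
2. Given that the origin is connected to distance $r$, let $K$ be the number of bonds whose individual removal destroys this connection. Menshikov's inequality states that its conditional mean is at least $r/\sum_{i=0}^r\theta(i)-1$ [9, Sec. 5.2].
3. With unit conductances, the resistance between any two sites of a cube of side $2r+1$ is $O(\ln r)$ [17].

By Eq. (8), the mean in the second fact is at least $c\,r^\alpha$ for large $r$, whereas always $K=O(r^d)$. A connection with $K\ge c\,r^\alpha$ thus has probability at least $c\,r^{1-2d}$.

For each of these $K$ bonds $e$, let $Z_e$ be the set of sites connected to the origin without using $e$. It lies at distance less than $r$ from the origin, and $e$ is the only metallic bond leaving it. Hence $\varphi=\sum_e\mathbf 1_{Z_e}$ has $Q_M(\varphi)=K$.

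For any $\psi$ constant on clusters, $\varphi+\psi$ drops by $K$ between the origin and a site of $\mathcal C_0$ at distance $r$. In the centred cube $V$ of side $2r+1$, this gives $Q_V(\varphi+\psi)\ge cK^2/\ln r$. So Eq. (9) holds with $\lambda=O(r^{-\alpha}\ln r)$. Tiling $\Lambda$ by such cubes yields $T_{p_c}(\lambda)\ge c\,r^{1-3d}$. Choosing $r$ of order $\lambda^{-2/\alpha}$ proves (iv).

*Comparison with earlier predictions.* By (i), every subinterval of the gaps of Eq. (2) contains a positive density of resonances. The condition $\lambda_-=0$, which gives the estimate $2/z$ for the threshold, has an exact counterpart. Under Eq. (8), $p_c$ is the only filling at which $T_p$ is bounded below by a power of $\lambda$.

Statement (ii) confirms the exponent in Eq. (3) for the integrated DOS and extends it to every dimension. It excludes the exponent $d/2$. Above the threshold it also shows that the power-law tail of $M$ [7] disappears in Eq. (1).

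Statement (iii) contradicts the amplitude in Eq. (3). On the square lattice the coefficient of $|\ln p|$ is $\pi/2$ rather than $\pi/\sqrt2$, and the entropy term is absent. A site of a hairpin faces one site of opposite potential, while a site of a planar double spiral faces two. The spiral thus has twice the capacitance for the same amount of metal. Its close packing also removes the freedom to bend, which is the source of $S_0$.

By self-duality [4], the same amplitude governs both edges of the square-lattice spectrum, and also the limit $p\to1$ with $p$ replaced by $1-p$. On the simple cubic lattice the coefficient at the lower edge is $\pi/(2\sqrt2)$.

*Discussion and conclusions.* For a dilute Drude metal in vacuum, Eq. (7) says that the number of resonances per site below a low frequency $\omega$ is

$$T=\exp\Big[-\frac{\pi\,(|\ln p|+o(1))}{2\sqrt{d-1}}\,\frac{\omega_p}{\omega}\Big],$$

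where the limit $\omega\to0$ is taken before $p\to0$. The rate is attained by double spirals containing about $A\,\omega_p/\omega$ metallic bonds.

Several questions remain open. We have not proved that $C_+=C_-$ at fixed $p$, nor that the bound in Eq. (6) is sharp as $p\to1$ for $d\ge3$. The results concern the number of resonances and not their optical weights. They give no closed formula in the bulk, where Eq. (2) remains a useful approximation.

In summary, the resonance spectrum of the network has no gaps. Its lower edge is a Lifshitz tail with exponent $1/2$ for every $p\ne p_c$, and its upper edge is one for every $p\ne1-p_c$. In the dilute limit the amplitude of the lower tail is determined up to a vanishing additive error.
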